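\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Reach}{\mathcal{R}}
\newcommand{\Net}{\mathsf{N}}
\newcommand{\IHpl}{\mathsf{IH}_{PL}}
\newcommand{\IHdyn}{\mathsf{IH}_{PLD}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Graphical Piecewise-Linear Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Completeness and Undecidability for Circuits\\ with Diodes and Capacitors}
\institute{}
\maketitle

\begin{abstract}
Complete diagrammatic theories are known for circuits with capacitors and for circuits with ideal diodes. Boisseau and Piedeleu asked for a semantics that handles both. We obtain one by adding an integrator to their Graphical Piecewise-Linear Algebra, and we determine how far it can be axiomatised.

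We give a theory with one infinitary rule and prove it complete for well-posed diagrams. These include all circuits of resistors, capacitors, inductors and ideal diodes. For arbitrary diagrams, no effective theory is complete, even with infinitary rules.

Finally, we show that an infinitary rule is unavoidable for the simplest circuits. Equivalence of two-terminal networks of resistors, capacitors and ideal diodes is undecidable, and indeed $\Pi^0_1$-complete. This holds even when one network is fixed and the other has a bounded number of components.
\keywords{string diagrams \and piecewise-linear \and passive circuits \and axiomatisation \and undecidability}
\end{abstract}

\section{Introduction}

Replacing part of a circuit by a simpler part is an act of equational reasoning. It is justified when both parts impose the same relation on the potentials and currents at their terminals. The diagrammatic approach to circuit theory takes this literally. Circuits are string diagrams, a monoidal functor sends each one to a relation, and one looks for axioms from which all true equations follow.

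This programme has succeeded for two classes of circuits. Linear circuits, including capacitors and inductors, denote affine relations over the field $\R(s)$ of rational functions, and these have a complete axiomatisation~\cite{BaezFong,GAA,BS}. Stateless circuits with ideal diodes denote finite unions of polyhedra, which Boisseau and Piedeleu axiomatised with Graphical Piecewise-Linear Algebra (GPLA)~\cite{BP}. The two theories do not combine: GPLA needs an ordered field, and no total order on $\R(s)$ expresses that a current is non-negative at all times. Even a rectifier with a smoothing capacitor belongs to neither. Boisseau and Piedeleu single out a diagrammatic semantics for diodes together with capacitors as an important open problem~\cite[Sect.~6]{BP}.

In this paper we give such a semantics and settle the question of its axiomatisation. Graphical Piecewise-Linear Dynamics (GPLD) extends GPLA with an integrator. Its wires carry functions of time, and its circuits start from rest, as they do in the transfer function semantics. Its theory consists of GPLA, elementary laws of integration, an existence axiom for differential equations, and one Archimedean rule with infinitely many premises. We prove this theory complete for \emph{well-posed} diagrams (\cref{thm:complete}). The class contains every circuit of resistors, capacitors, inductors and ideal diodes, whatever its topology. It also contains every system with explicit piecewise-linear state equations, such as a continuous-time recurrent ReLU network. Some restriction of this kind is necessary (\cref{thm:illposed}).

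One would of course prefer a finitary theory, as for linear and for stateless circuits. Our main result is that there is none: \emph{it is undecidable whether two networks of resistors, capacitors and ideal diodes behave in the same way at their two terminals} (\cref{thm:undecidable}). The true equations between such networks are not even recursively enumerable. No change of syntax or choice of axioms can get around this, since the theorem is about the circuits themselves.

Undecidability is familiar for general piecewise-linear dynamics~\cite{AMP,BT,KCG}, and has recently been shown for structured classes such as linear model predictive control~\cite{Lofberg}. Those constructions rely on freedom that our networks lack. The networks have no source, amplifier, transformer or inductor. They follow the gradient flow of a convex function, two trajectories with the same input never move apart, and each component acts back on whatever drives it. Moreover, equivalence quantifies over all inputs, so a reduction has to control the inputs that do not follow its intended protocol. We do this with a single convex cone, which no input can leave and whose valid linear inequalities encode Hilbert's tenth problem. As far as we know, undecidability of equivalence was not known for any class of passive circuits.

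Several ingredients come from earlier work. The time-domain model of diode circuits and its analysis by monotone operators are standard~\cite{Minty,Brezis,CS}. The finitary part of our completeness proof is a converse theorem for barrier functions, in the tradition of~\cite{Ratschan,MG,MS}. Its closest logical relative is the work of Platzer and Qian on open properties of polynomial initial value problems over compact time intervals~\cite{PQ} (see also~\cite{PQ2}). Here we prove exact equalities, for arbitrary inputs and unbounded time, and the dynamics may be discontinuous. Our infinitary rule is modelled on the Archimedean rule of quantitative equational logic~\cite{MPP}. The undecidability proof borrows the classical balanced realisation of diagonally dominant matrices~\cite{SW}, and the encoding of polynomials by matrix products from the theory of weighted automata~\cite{SS}.

\paragraph{Outline.} \Cref{sec:prelim} collects the results that we use. \Cref{sec:language} defines GPLD and its well-posed diagrams. \Cref{sec:theory} gives the theory and proves completeness, and \cref{sec:circuits} applies it to circuits. \Cref{sec:undecidable} proves the undecidability theorem; the reduction can be read independently of \cref{sec:theory}.

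\section{Preliminaries}\label{sec:prelim}

All coefficients and component values lie in a fixed subfield $\K$ of $\R$. Statements about computability refer to $\K=\Q$. We write $a_+$ for $\max(a,0)$ and $|\cdot|$ for the Euclidean norm.

\subsection{Graphical Piecewise-Linear Algebra}

A \emph{pl relation} $n\to m$ is a finite union of polyhedra in $\R^n\times\R^m$, each defined by finitely many non-strict affine inequalities over $\K$. These relations are closed sets. They are stable under intersection and union, and also under projection, by Fourier--Motzkin elimination. We need only one fact about the terms of GPLA and their theory $\IHpl$.

\begin{theorem}[Boisseau and Piedeleu~\cite{BP}]\label{thm:gpla}
The terms of GPLA denote exactly the pl relations. An inclusion between two terms holds if and only if it is derivable in $\IHpl$.
\end{theorem}

In~\cite{BP} the variables range over $\K$. Elimination shows that the same inclusions hold over $\R$.

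\begin{lemma}\label{lem:select}
Let $R$ be a pl relation. There are a constant $c$ and a Borel map $f$ on the domain of $R$ with $(x,f(x))\in R$ and $|f(x)|\le c(1+|x|)$. If $R$ is the graph of a function, that function is continuous.
\end{lemma}
\begin{proof}
Suppose first that $R$ is a polyhedron, and choose the coordinates of $f(x)$ one at a time. The admissible values of each form a closed interval, whose finite endpoints are maxima or minima of affine functions of $x$ and the earlier coordinates. Take the admissible value nearest to $0$. The resulting map is continuous and has linear growth. For a union, use the first polyhedron whose domain contains $x$. A function with pl graph is then continuous on each of finitely many closed sets covering its domain. \qed
\end{proof}

\subsection{Diagrams as Formulas}\label{sec:formulas}

An \emph{ordered prop} is a strict symmetric monoidal category with objects $\N$, whose homsets are partially ordered compatibly with the two compositions $;$ and $\oplus$. Relations on a set form an ordered prop. With copying and discarding, they satisfy the laws of \emph{cartesian bicategories}~\cite{CW}: copying, discarding and their adjoints form a special Frobenius algebra, and each arrow is a lax comonoid morphism.

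Modulo these laws, diagrams are interchangeable with formulas built from the generators by $=$, $\wedge$ and $\exists$. Boundary wires are free variables and internal wires are quantified. The laws derive every implication between such formulas that is valid for all interpretations of the generators~\cite{BSS}. Since our diagrams have arbitrary size, we will write them as formulas, and write $\Gamma\vdash\Delta$ for a derivable inclusion.

\subsection{Monotone Operators}

Fix an inner product on $\R^n$, with norm $\|\cdot\|$. A relation $A\subseteq\R^n\times\R^n$ is \emph{monotone} if $\ip{x-x'}{a-a'}\ge0$ for all $(x,a),(x',a')\in A$. It is \emph{maximal} if no larger relation is monotone. We use three classical facts.
\begin{description}
\item[(M1)] A monotone $A$ is maximal iff $c\,\mathrm{id}+A$ is surjective for some $c>0$, iff this holds for all $c>0$~\cite[Ch.~II]{Brezis}.
\item[(M2)] If $A$ is maximal, $\omega\ge0$ and $v_0\in\omega x_0-Ax_0$, there is a locally Lipschitz $x\colon[0,\infty)\to\R^n$ with $x(0)=x_0$ and $\dot x\in\omega x-Ax$ almost everywhere~\cite[Ch.~III]{Brezis}.
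\item[(M3)] For $j>2\omega t$, taking $j$ implicit Euler steps of length $t/j$ from $x_0$ gives this $x(t)$ with error at most $2te^{4\omega t}\|v_0\|/\sqrt j$~\cite{CL}.
\end{description}

\section{Piecewise-Linear Relations in Time}\label{sec:language}

\subsection{Syntax and Semantics}

A \emph{signal} is a measurable function $[0,\infty)\to\R$ that is bounded on bounded intervals. We identify signals that agree almost everywhere (a.e.), and write $\Sig$ for the set of signals.

\begin{definition}
The syntax of GPLD is the free prop with a \emph{static} generator $[D]\colon n\to m$ for each GPLA term $D\colon n\to m$, and an \emph{integrator} $\Int\colon1\to1$. Its semantics is the prop morphism into relations on $\Sig$ given by
\[
\sem{[D]}=\{(x,y)\mid (x(t),y(t))\in\sem D\text{ a.e.}\},\qquad
\sem{\Int}=\{(v,x)\mid x(t)=\Int_0^t v\text{ a.e.}\}.
\]
\end{definition}

\begin{proposition}\label{prop:static}
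The map $D\mapsto\sem{[D]}$ is a prop morphism, and $\sem{[C]}\subseteq\sem{[D]}$ iff $\sem C\subseteq\sem D$.
\end{proposition}
\begin{proof}
The only non-trivial part of the first claim is $\sem{[C;D]}\subseteq\sem{[C];[D]}$. \Cref{lem:select} chooses the intermediate values so that they form a signal. For the second claim, use constant signals. \qed
\end{proof}

\begin{remark}
This map does not preserve unions. At each instant $\sin t$ is non-negative or non-positive, but the signal $\sin$ is neither. Unions therefore stay inside static generators. In formulas, $\vee$ appears only within a static constraint and is read instant by instant.
\end{remark}

Split the boundary wires of a diagram into \emph{inputs} $u$ and \emph{outputs} $y$. Merging all static constraints, and projecting away the wires that meet neither the boundary nor an integrator, puts the diagram in the normal form
\begin{equation}\label{eq:nf}
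\overline M(u,y)\;:=\;\exists x,v.\;\; x=\Int v\;\wedge\;M(x,u,v,y).
\end{equation}
Here $x$ and $v$ are $n$-tuples and $M$ is a pl relation. We call $M$ a \emph{system}, $x$ its \emph{state} and $v$ its \emph{velocity}.

\subsection{Well-Posed Diagrams}

\begin{definition}\label{def:wp}
A system $M$ is \emph{well-posed} if there are an inner product on the state space and a constant $\omega>0$, both over $\K$, with the following properties.
\begin{description}
\item[(W1)] Any two points $(x,u,v,y)$ and $(x',u',v',y')$ of $M$ satisfy
\[\ip{x-x'}{v-v'}+|y-y'|^2\le\omega\big(\|x-x'\|^2+|u-u'|^2\big).\]
\item[(W2)] For all $u$ and $p$ there is $(x,u,v,y)\in M$ with $(\omega+1)x-v=p$.
\item[(W3)] Some point of $M$ has $x=0$.
\end{description}
A diagram is well-posed if its normal form is.
\end{definition}

\begin{example}\label{ex:explicit}
Let $M$ be given by $v=f(x,u)$ and $y=g(x,u)$, where $f$ and $g$ are total functions with pl graphs. Such functions are Lipschitz. For large $\omega$, (W1) follows at once and (W2) follows from Banach's fixed point theorem. So $M$ is well-posed. This covers active circuits whenever they have explicit state equations.
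\end{example}

In general the state is constrained and the velocity is not a function of $(x,u)$. This happens, for instance, when a diode is connected across a capacitor. The role of (W1) and (W2) is that, by (M1), each relation
\[A_u:=\{(x,\omega x-v)\mid (x,u,v,y)\in M\text{ for some }y\}\]
is maximal monotone. In particular, (W2) holds with any constant $c>\omega$ in place of $\omega+1$. A \emph{solution} for an input signal $u$ is a locally Lipschitz $x$ with $\dot x\in\omega x-A_{u(t)}x$ a.e.

\begin{lemma}\label{lem:solutions}
Let $M$ be well-posed.
\begin{enumerate}
\item The domain $\Omega$ of $A_u$ is closed, contains $0$ and does not depend on $u$. On $M$ we have $y=g(x,u)$, where $g$ is continuous and is defined for all $x\in\Omega$ and all $u$.
\item Solutions $x,x'$ for inputs $u,u'$ satisfy
\begin{equation}\label{eq:stable}
\|x(t)-x'(t)\|^2\le e^{2\omega t}\Big(\|x(0)-x'(0)\|^2+2\omega\Int_0^t|u-u'|^2\Big).
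\end{equation}
\item Each input signal has exactly one solution from each initial state in $\Omega$. For constant inputs, $\|\dot x\|\le c(1+\|x\|+|u|)$ a.e., where $c$ depends only on $M$.
\end{enumerate}
Hence $\sem{\overline M}$ is the graph of a total function from input signals to output signals.
\end{lemma}
\begin{proof}
1. Each domain is a slice of a projection of $M$, so it is closed. Let $(x,u,v,y)\in M$ and let $u'$ be arbitrary. For small $h>0$ there is $(x_h,u',v_h,y_h)\in M$ with $x_h-hv_h=x$. By (W1),
\[h\|v_h\|^2\le h\|v_h\|\|v\|+\omega h^2\|v_h\|^2+\omega|u-u'|^2 .\]
So $h\|v_h\|^2$ stays bounded as $h\to0$, and $x_h\to x$. Thus $x$ is in the domain of $A_{u'}$. By (W3), $0\in\Omega$. By (W1), $y$ is a function of $(x,u)$, and it is continuous by \cref{lem:select}.

2. Apply (W1) and Gr\"onwall's inequality. This also gives uniqueness.

3. For constant $u$, existence is (M2). Let $x$ be differentiable at $t$. \Cref{lem:select} gives $(x(t),u,v^*,y^*)\in M$ with $\|v^*\|\le c(1+\|x(t)\|+|u|)$. By (W1), $\delta(s):=\|x(t+s)-x(t)\|$ satisfies $\delta\dot\delta\le\|v^*\|\delta+\omega\delta^2$. So $\delta(s)\le\|v^*\|(e^{\omega s}-1)/\omega$, and $\|\dot x(t)\|\le\|v^*\|$.

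For a general signal $u$, work on $[0,T]$ and choose uniformly bounded step functions $u_j\to u$ in $L^2$. By \eqref{eq:stable}, their solutions $x_j$ converge uniformly to some $x$. The $\dot x_j$ are uniformly bounded, so $x$ is Lipschitz and $\dot x_j\to\dot x$ weakly. Fix $(x',u',v',y')\in M$. Integrating (W1) over intervals and passing to the limit gives
\[\ip{x-x'}{\dot x-v'}\le\omega\big(\|x-x'\|^2+|u-u'|^2\big)\quad\text{a.e.}\]
Since $M$ has a countable dense subset, one null set serves for all points of $M$. At any other time $t$, consider the points with $u'=u(t)$. The inequality says that adding $(x(t),\omega x(t)-\dot x(t))$ to $A_{u(t)}$ keeps it monotone. By maximality, this pair is in $A_{u(t)}$. \qed
\end{proof}

\section{The Theory of Piecewise-Linear Dynamics}\label{sec:theory}

\subsection{Axioms}

The theory $\IHdyn$ is given in \cref{fig:axioms}. By (stat), (lin) and \cref{thm:gpla}, it contains the laws of cartesian bicategories, so we may reason with formulas as in \cref{sec:formulas}. For the same reason, every diagram is provably equal to its normal form~\eqref{eq:nf}, and
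\begin{equation}\tag{pl}
\text{every valid implication between static formulas is derivable.}
\end{equation}
By (lin) the integrator is total and single-valued, so we may use it as a function symbol. The \emph{clock} is the term $\tau:=\Int 1$.

\begin{figure}[t]
\hrule\medskip
\begin{description}
\item[(stat)] $[-]$ preserves $;$, $\oplus$, identities and symmetries, and $[C]\subseteq[D]$ whenever $\IHpl$ derives $C\subseteq D$.\smallskip
\item[(lin)] $\Int$ commutes with copying, discarding, addition and scalars.\smallskip
\item[(pos)] $v\ge0\;\vdash\;\Int v\ge0$.\smallskip
\item[(chain)] For each $c\in\K$,
\[x=c+\Int v\;\vdash\;\exists w.\;\; x_+=c_++\Int w\;\wedge\;\big((x\ge0\wedge w=v)\vee(x\le0\wedge w=0)\big).\]
\item[(sol)] $\vdash\exists y.\;\overline M(u,y)$, for each well-posed system $M$.\smallskip
\item[(arch)] For a formula $\Gamma$ and tuples $s,y$ of its free variables,
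\[\frac{\Gamma\wedge\big(\tau\ge T+1\,\vee\,\|s\|_\infty\le N\big)\;\vdash\;\tau\ge T\,\vee\,\|y\|_\infty\le 1/N\qquad\text{for all integers }T,N\ge1}{\Gamma\;\vdash\;y=0}\]
\end{description}
\medskip\hrule
\caption{Axioms of GPLD. Here $\|\cdot\|_\infty$ is the maximum norm of a tuple at one instant.}\label{fig:axioms}
\end{figure}

\begin{proposition}[Soundness]
Every inclusion derivable in $\IHdyn$ holds in the semantics.
\end{proposition}
\begin{proof}
Axiom (stat) is \cref{prop:static}, and (sol) is \cref{lem:solutions}. Axioms (lin) and (pos) are clear. For (chain), $x_+$ is locally Lipschitz, and its derivative is a.e.\ equal to $v$ where $x>0$ and to $0$ elsewhere. For (arch), take signals satisfying $\Gamma$ and fix $T$. On $[0,T+1]$ the signals $s$ are bounded by every sufficiently large $N$. So on $[0,T)$ we have $\|y\|_\infty\le1/N$ a.e.\ for every such $N$. \qed
\end{proof}

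\begin{remark}
Over $\Q$ the axioms are recursively enumerable. For (sol), enumerate the inner products and constants $\omega$, and check (W1)--(W3) by Tarski's decision procedure. So (arch) is the only infinitary part of the theory.
\end{remark}

\subsection{Completeness Theorem}

The proof has three steps. We derive an induction principle from the chain rule. We then build piecewise-linear invariants that approximate the reachable states. Finally, (arch) turns the approximate bounds into an equation.

\begin{definition}
A \emph{pl term} $\beta(x)$ is built from affine functions over $\K$ by subtraction and $\max$; this also gives $\min$. Its \emph{slopes} at $x$ in direction $v$ are defined inductively. The slope of $c+\ell\cdot x$ is $\ell\cdot v$. The slopes of $\beta_1-\beta_2$ are the differences of slopes of $\beta_1$ and $\beta_2$. The slopes of $\max(\beta_1,\beta_2)$ are the slopes of those $\beta_i$ that attain the maximum at $x$.
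\end{definition}

\begin{lemma}\label{lem:barrier}
Let $\beta$ be a pl term with $\beta(0)=0$, and let $\Phi(x,v,s)$ be a pl relation. Suppose that at each point of $\Phi$, all slopes of $\beta$ at $x$ in direction $v$ are non-positive. Then $x=\Int v\wedge\Phi\vdash\beta(x)\le0$, without using (arch).
\end{lemma}
\begin{proof}
Let $\beta'(x,v,w)$ be the pl relation ``$w$ is a slope of $\beta$ at $x$ in direction $v$''. We show by induction, for every pl term $\beta$, that
\[x=\Int v\;\vdash\;\exists w.\;\;\beta(x)=\beta(0)+\Int w\;\wedge\;\beta'(x,v,w).\]
Affine functions and differences are handled by (lin). For a maximum, write $\max(\beta_1,\beta_2)=\beta_2+(\beta_1-\beta_2)_+$, and let $w_1,w_2$ be the witnesses for $\beta_1,\beta_2$. Apply (chain) to $\beta_1-\beta_2$ to get a witness $w_3$. Either $\beta_1\ge\beta_2$ and $w_3=w_1-w_2$, or $\beta_1\le\beta_2$ and $w_3=0$. So $w=w_2+w_3$ is a witness for the maximum.

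Under the hypothesis, (pl) gives $w\le0$, and (pos) and (lin) give $\Int w\le0$. \qed
\end{proof}

\begin{example}
A rectifier with a unit resistor and a unit capacitor obeys $x=\Int v$ and $v=(u-x)_+$. If $u\le1$, then all slopes of $\max(0,x-1)$ vanish. The lemma thus derives that the capacitor never charges above $1$.
\end{example}

For a well-posed system, let $R\subseteq\Omega$ be the closure of the set of states visited by solutions from $0$. By \eqref{eq:stable}, solutions that start in $R$ stay in $R$. Write $d(x)$ for the distance from $x$ to $R$ in the norm $\|\cdot\|$.

\begin{lemma}\label{lem:approx}
Let $M$ be well-posed, $Z\subseteq M$ compact and $\eta>0$. There is a pl term $b$ with $b(0)=0$ such that, for all $(x,u,v,y)\in Z$:
\begin{enumerate}
\item $|b(x)-d(x)^2|\le\eta$;
\item each slope of $b$ at $x$ in direction $v$ is at most $2\omega\,b(x)+\eta$.
\end{enumerate}
\end{lemma}
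\begin{proof}
Let $X$ be a ball about $0$ containing the states that occur in $Z$. Since $0\in R$, the points of $R$ nearest to a point of $X$ lie in $2X$. For $0<\delta<1$, choose finite sets $P,Q\subseteq\K^n$, both containing $0$, such that:
\begin{itemize}
\item each point of $X$ is within $\delta$ of $P$;
\item each point of $R\cap2X$ is within $\delta$ of $Q$, and each point of $Q$ is within $\delta$ of $R$.
\end{itemize}
Define
\begin{align*}
b(x)&:=\max_{p\in P}\big(2\ip px-\|p\|^2\big)-\max_{q\in Q}\big(2\ip qx-\|q\|^2\big)\\
&\phantom{:}=\dist(x,Q)^2-\dist(x,P)^2 .
\end{align*}
Then $b(0)=0$. Below, the constants in $O(\cdot)$ depend only on $M$ and $Z$. On $X$ we have $|\dist(x,Q)-d(x)|\le\delta$, so $b(x)=d(x)^2+O(\delta)$.

Let $(x,u,v,y)\in Z$. A slope of $b$ has the form $2\ip{p-q}{v}$, where $p\in P$ and $q\in Q$ are nearest to $x$. Pick $r(0)\in R$ within $\delta$ of $q$, so that $\|x-r(0)\|\le d(x)+2\delta$. Let $r(s)$ be the solution from $r(0)$ for the constant input $u$. It stays in $R$, and by \cref{lem:solutions} its speed is $O(1)$ for $s\le1$. Apply (W1) to $(x,u,v,y)$ and this solution. For almost all $s\le\sqrt\delta$,
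\begin{align*}
\tfrac12\tfrac{d}{ds}\|x-r(s)\|^2&=\ip{x-r(s)}{v-\dot r(s)}-\ip{x-r(s)}{v}\\
&\le\omega\|x-r(s)\|^2-\ip{x-r(s)}{v}\\
&=\omega\,d(x)^2-\ip{p-q}{v}+O(\sqrt\delta).
\end{align*}
The distance $\|x-r(s)\|$ starts at most $2\delta$ above $d(x)$ and never drops below $d(x)$. So the mean of the left-hand side over $[0,\sqrt\delta]$ is at least $-O(\sqrt\delta)$. Hence $2\ip{p-q}{v}\le2\omega\,b(x)+O(\sqrt\delta)$. Take $\delta$ small enough. \qed
\end{proof}

\begin{lemma}\label{lem:zero}
If a well-posed system $M$ has output $0$ for every input signal, then $\overline M(u,y)\vdash y=0$.
\end{lemma}
\begin{proof}
First, $g(r,u)=0$ for all $r\in R$ and all $u$. Indeed, after reaching a state we can hold the input at $u$. The output is then continuous and a.e.\ zero, so it is zero at that state. Continuity of $g$ extends this to $R$.

We apply (arch) to $\Gamma:=(x=\Int v\wedge M(x,u,v,y))$ and $s:=(x,u,v)$. Fix $T$ and $N$, and let $Z$ be the compact set of points of $M$ with $\|s\|_\infty\le N$. By compactness there is $\epsilon>0$ such that, on $Z$,
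\[d(x)^2\le\epsilon\quad\text{implies}\quad\|y\|_\infty\le1/N.\]
Choose an integer $k\ge8\omega+2$ and a rational $\eta>0$ with $\eta(2^{kT}+1)\le\epsilon$. Take $b$ from \cref{lem:approx}, and let
\[\theta(\tau):=\max_{0\le j\le kT}\eta\,2^j(1+k\tau-j).\]
This interpolates $\eta2^{k\tau}$ linearly between multiples of $1/k$. So on $[0,T]$ we have $\eta\le\theta\le\eta2^{kT}$, and each slope of $\theta$ in direction $1$ is at least $k\theta/2$. Put
\begin{align*}
\beta(x,\tau)&:=\max\big(0,\;\min(b(x)-\theta(\tau),\;\eta,\;T-\tau)\big),\\
\Phi&:=M(x,u,v,y)\;\wedge\;\tau\ge0\;\wedge\;\big(\tau\ge T+1\vee\|s\|_\infty\le N\big).
\end{align*}
Note that $\beta(0,0)=0$, and that $\tau\ge0$ is derivable by (pos).

Consider a slope of $\beta$ in direction $(v,1)$ at a point of $\Phi$. It is $0$, or $-1$, or a slope of $b-\theta$ at a point where $0\le b-\theta\le\min(\eta,T-\tau)$. In the last case $\tau\le T$, so we are in $Z$, and the slope is at most
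\[2\omega(\theta+\eta)+\eta-k\theta/2\;\le\;(4\omega+1-k/2)\,\theta\;\le\;0 .\]
So \cref{lem:barrier} derives $\beta(x,\tau)\le0$.

At a point of $\Phi$ with $\beta\le0$ and $\tau<T$ we have $b\le\theta$. Then $d(x)^2\le\theta+\eta\le\epsilon$, and so $\|y\|_\infty\le1/N$. By (pl) we derive $\tau\ge T\vee\|y\|_\infty\le1/N$, which is the required premise of (arch). \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $C$ and $D$ be well-posed diagrams with the same inputs and outputs. If $\sem C\subseteq\sem D$, then $\IHdyn$ derives $C=D$.
\end{theorem}
\begin{proof}
Let $M_1,M_2$ be their normal forms, with constants $\omega_1,\omega_2$. Both denote total functions, so the inclusion is an equality. Form the \emph{difference system} $M$, which runs $M_1$ and $M_2$ on a common input and has output $y_1-y_2$. It is well-posed: take twice the direct sum of the inner products, and $\omega=2(\omega_1+\omega_2)$. Its output is always $0$, so \cref{lem:zero} gives
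\[\overline{M_1}(u,y_1)\wedge\overline{M_2}(u,y_2)\;\vdash\;y_1=y_2 .\]
Together with (sol) for $M_2$, this yields
\[\overline{M_1}(u,y_1)\;\vdash\;\exists y_2.\;\overline{M_1}(u,y_1)\wedge\overline{M_2}(u,y_2)\;\vdash\;\overline{M_2}(u,y_1).\]
The other inclusion is symmetric. \qed
\end{proof}

\begin{remark}
The derivation uses (arch) once. Each of its premises states that the two diagrams agree up to a given error, for a given time and signal amplitude, and each has a finite proof.
\end{remark}

\subsection{Beyond Well-Posed Diagrams}

Completeness cannot extend to the whole language. Call a theory \emph{effective} if it has a recursively enumerable set of rule instances, each with a recursively enumerable, possibly infinite, set of premises. For example, $\IHdyn$ is effective.

\begin{theorem}\label{thm:illposed}
No sound effective theory derives all true equations of GPLD.
\end{theorem}
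\begin{proof}
An equation is derivable iff it belongs to every set of statements closed under the rules. So derivability is $\Pi^1_1$. We show that semantic equality is $\Sigma^1_1$-hard, and therefore not $\Pi^1_1$.

It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine, started in state $1$ with empty counters, has a run that visits state $1$ infinitely often~\cite{AH}. Each transition either updates the counters, which must stay non-negative, or tests one for zero. By inserting states, we may assume that there are no loops and that no two transitions join the same pair of states.

Let $e_i$ be the basis vector for state $i$. Consider the diagram $0\to0$ with internal signals $q=e_1+\Int q'$, $c=\Int c'$ and $r=\Int r'$, subject to the following static constraint. We require $c\ge0$ and $r\ge0$, and for some transition $i\to j$:
\begin{itemize}
\item $q$ lies on the segment $[e_i,e_j]$ and $q'=e_j-e_i$;
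\item $c'$ is the counter update, and the tested counter, if any, is $0$;
\item $r'=-1$, unless $i=1$.
\end{itemize}
A recurring run gives such signals. Perform one transition per unit of time, and raise $r$ sufficiently at each departure from state $1$.

Conversely, take such signals. The times at which $q$ is a vertex form a null set, because $q'=0$ a.e.\ on a level set of $q$. On each component of the remaining times, $q$ crosses one segment in the direction of its transition, which takes time exactly $1$. So these components are the intervals $(t,t+1)$ for $t\in\N$, and they describe a run. It visits state $1$ infinitely often, since otherwise $r$ would become negative.

The diagram thus equals the empty diagram $id_0$ iff the machine has a recurring run. \qed
\end{proof}

\section{Case Study: Electronic Circuits}\label{sec:circuits}

We follow the syntax of~\cite{BS,BP}. A \emph{circuit} is a string diagram of junctions, wire ends and two-terminal elements. Each electrical wire becomes two GPLD wires, a potential and a current. At a junction the potentials agree and the currents balance, and a wire end carries no current. An element with voltage drop $U$ and current $I$ obeys one of the following laws, where $R,C,L>0$:
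\[
\begin{array}{ll@{\qquad}ll}
\text{resistor}&U=RI,&\text{capacitor}&U=\Int (I/C),\\[2pt]
\text{battery}&U=RI+E,&\text{inductor}&I=\Int (U/L),\\[2pt]
\text{diode}&\multicolumn{3}{l}{(U\le0\wedge I=0)\vee(U=0\wedge I\ge0).}
\end{array}
\]
This defines a monoidal functor from circuits to GPLD, and hence a compositional semantics.

A circuit has no preferred inputs, so we use scattering variables. At a terminal with potential $\phi$ and entering current $I$, take $u:=\phi+I$ as input and $y:=\phi-I$ as output. This change of variables is a static diagram with a provable inverse, so it affects neither truth nor derivability.

\begin{proposition}\label{prop:circuits}
In scattering variables, every circuit is well-posed.
\end{proposition}
\begin{proof}
The state $x$ consists of the capacitor voltages and inductor currents. Give each coordinate the weight $4C$ or $4L$ in the inner product, and take $\omega=1$. Write $\Delta$ for the difference between two points of the system. Kirchhoff's laws give Tellegen's identity
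\[\sum_{\text{elements}}\Delta U\,\Delta I=\sum_{\text{terminals}}\Delta\phi\,\Delta I=\tfrac14\big(|\Delta u|^2-|\Delta y|^2\big).\]
The capacitors and inductors contribute $\frac14\ip{\Delta x}{\Delta v}$ to the left-hand side, and every other element contributes a non-negative term. This gives (W1).

For (W2), impose $2x-v=p$. Every element other than a diode then obeys a law $I=G(U-E)$ with $G>0$. Minimise
\[\tfrac12\sum_{\text{non-diodes}}G(U-E)^2+\tfrac12\sum_{\text{terminals}}(\phi-u)^2\]
over the node potentials, subject to $U\le0$ at each diode. This convex quadratic programme is feasible, with all potentials $0$, and bounded below. So it has a minimiser~\cite{FW}. Take its Lagrange multipliers as the diode currents. Complementary slackness is the diode law, and stationarity is Kirchhoff's current law with terminal currents $u-\phi$.

For (W3), use the same programme with the inductors removed and with the constraint $U=0$ in place of each capacitor. \qed
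\end{proof}

\begin{corollary}\label{cor:circuits}
Two circuits of resistors, batteries, capacitors, inductors and ideal diodes have the same behaviour iff they are equal in $\IHdyn$.
\end{corollary}

\begin{proposition}\label{prop:core}
Equality of behaviours of circuits over $\Q$ is $\Pi^0_1$.
\end{proposition}
\begin{proof}
Form the difference system, with output function $g$. As in \cref{lem:zero}, the circuits differ iff $g(r,u)\neq0$ for some $u$ and some state $r$ reached from $0$. By \eqref{eq:stable} and continuity, we may take $u$ rational, and $r$ reached at a rational time by a step input with rational data.

An implicit Euler step can be computed exactly by linear programming on each polyhedron of the system. So (M3) and \eqref{eq:stable} let us compute $r$ to any precision. The set $\{x\in\Omega\mid g(x,u)=0\}$ is a rational pl set, and is closed. Hence $r$ lies outside it iff a sufficiently good approximation certifies this. Searching over all such $r$ and $u$ semi-decides inequality. \qed
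\end{proof}

\section{Diodes and Capacitors Have No Finitary Theory}\label{sec:undecidable}

We call a two-terminal circuit of resistors, capacitors and ideal diodes an \emph{RCD network}. The reduction has three parts. First, after an exponential change of variables, RCD networks realise a large class of gradient systems, convex or not. Second, one input can switch such a system between several symmetric linear modes without letting it leave a given cone. Third, a suitable cone and modes encode a Diophantine set.

\subsection{From Potentials to Networks}

\begin{definition}
A \emph{potential} is a function $V(z,w)$ on $\R^m\times\R$ that is a rational linear combination of functions $\ell(z,w)_+^2$, with each $\ell$ a rational linear form. The \emph{trajectory} of a signal $w$ is the solution of
\[\dot z=\nabla_zV(z,w),\qquad z(0)=0 .\]
\end{definition}

The gradient of a potential is Lipschitz and positively homogeneous of degree one. In particular, trajectories exist and are unique. Write $X=(X_0,\dots,X_m)=(w,z)$. Since $-\ell_+^2=(-\ell)_+^2-\ell^2$, every potential has the form
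\begin{equation}\label{eq:potential}
V=\tfrac12X^{\top}QX+\tfrac12\sum_{j\in J}c_j(\ell_j\cdot X)_+^2,\qquad c_j>0,\quad\|\ell_j\|_1=1,
\end{equation}
with $Q$ symmetric and all data rational.

\begin{lemma}\label{lem:realise}
Let $V$ be as in \eqref{eq:potential}, and let $\lambda\ge\max_a\sum_b|Q_{ab}|+\sum_jc_j$ be rational. One can compute an RCD network with $m$ unit capacitors, $|J|$ diodes and $O((m+|J|)^2)$ rational resistors that behaves as follows. The two terminal potentials are arbitrary signals. If $U$ is their difference and $z$ is the trajectory of $w:=e^{\lambda t}U$, then the current $I$ through the network is given by
\begin{equation}\label{eq:current}
e^{\lambda t}I=\lambda w-\partial_wV(z,w).
\end{equation}
\end{lemma}
\begin{proof}
Define a symmetric matrix $G$ indexed by $\{0,\dots,m\}\sqcup J$. For $a,b\in\{0,\dots,m\}$ and distinct $j,j'\in J$, put
\[G_{ab}=\lambda\delta_{ab}-Q_{ab},\qquad G_{ja}=c_j\ell_{ja},\qquad G_{jj}=c_j,\qquad G_{jj'}=0 .\]
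From now on $a,b$ range over all indices. Each number $\gamma_a:=G_{aa}-\sum_{b\ne a}|G_{ab}|$ is non-negative. The network has two nodes $a^+,a^-$ for each index $a$, and its terminals are $0^+$ and $0^-$. It has the following components.
\begin{itemize}
\item For each pair $a\ne b$ with $G_{ab}\neq0$, two resistors of conductance $2|G_{ab}|$. They join $a^+b^+$ and $a^-b^-$ if $G_{ab}<0$, and $a^+b^-$ and $a^-b^+$ if $G_{ab}>0$.
\item For each $a$ with $\gamma_a>0$, a resistor of conductance $\gamma_a$ between $a^+$ and $a^-$.
\item For $1\le a\le m$, a unit capacitor from $a^+$ to $a^-$.
\item For $j\in J$, a diode from $j^+$ to $j^-$.
\end{itemize}

Write the potential of $a^\pm$ as $\mu_a\pm Y_a/2$. The current leaving $a^\pm$ through the resistors is
\[\pm(GY)_a+\kappa_a,\qquad\text{where }\kappa_a:=2\sum_b|G_{ab}|(\mu_a-\mu_b).\]
For $a\ne0$, let $I_a$ be the current through the capacitor or diode. Kirchhoff's law at $a^+$ and $a^-$ says exactly that $\kappa_a=0$ and $I_a=-(GY)_a$. The $\kappa_a$ sum to zero, so $\kappa_0=0$ too, and the current through the network is $I=(GY)_0$. The conditions on $\mu$ do not involve $Y$. They are satisfied by giving every $\mu_a$ the value $\mu_0$, whatever that is.

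Let $X:=(Y_0,\dots,Y_m)$. Diode $j$ has voltage $Y_j$ and current $-c_j(\ell_j\cdot X+Y_j)$, so its law is equivalent to $Y_j=-(\ell_j\cdot X)_+$. Substituting this gives
\[(GY)_a=\lambda X_a-\partial_aV(X)\qquad(0\le a\le m).\]
The capacitor voltages $x=(X_1,\dots,X_m)$ therefore satisfy $x(0)=0$ and
\[\dot x=\nabla_zV(x,U)-\lambda x,\qquad I=\lambda U-\partial_wV(x,U).\]
By homogeneity, $z=e^{\lambda t}x$ is the trajectory of $w=e^{\lambda t}U$, and \eqref{eq:current} follows. \qed
\end{proof}

\subsection{Switching with One Input}

For a potential $V$, let $\Reach(V)$ be the closure of the set of points visited by its trajectories. By homogeneity, it is closed under multiplication by positive scalars.

The next construction uses the ratio between the input and the size of the state to select a mode. Between two modes the dynamics is hard to control. There we add a strong push towards the interior of the cone.

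\begin{lemma}\label{lem:switch}
Let $\Cone\subseteq\R^m$ be a closed convex cone. Suppose that we are given the following rational data:
\begin{itemize}
\item symmetric matrices $B_1,\dots,B_r$ with $B_k\Cone\subseteq\Cone$;
\item a point $z_0\in\Cone$ with $\|z_0\|_\infty\le1$;
\item an interior point $\pi$ of $\Cone$ with $\pi\cdot z\ge\|z\|_1$ for all $z\in\Cone$.
\end{itemize}
Then there is a potential $V$ such that:
\begin{enumerate}
\item $\Reach(V)\subseteq\Cone$;
\item $\Reach(V)$ contains $z_0$ and is invariant under $e^{tB_k}$ for all $k$ and all $t\ge0$;
\item for each $z\in\R^m$ and all sufficiently negative $w$, we have $\partial_wV=w-z_0\cdot z$ on a neighbourhood of $(z,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho:=\pi\cdot z$ and $\xi_k:=w-6k\rho$. The potential is a sum of three parts.

\emph{Gates.} The function
\[\psi(\xi,\ell):=\tfrac14(\xi+\ell)_+^2+\tfrac14(\xi-\ell)_+^2-\tfrac12\xi_+^2\]
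agrees, together with its gradient, with $\frac12\ell^2$ where $\xi\ge|\ell|$, and with $0$ where $\xi\le-|\ell|$. Put $B_0:=0$, and write
\[z^\top(B_k-B_{k-1})z=\sum_j\alpha_{kj}\,\ell_{kj}(z)^2,\]
where the $\alpha_{kj}$ are rational and the $\ell_{kj}$ are rational linear forms with $|\ell_{kj}(z)|\le\|z\|_1$. Let
\[V_1:=\sum_{k,j}\alpha_{kj}\,\psi(\xi_k,\ell_{kj}(z)).\]
For $z\in\Cone$ we have $|\ell_{kj}(z)|\le\rho$ and $\xi_1\ge\dots\ge\xi_r$, and there are two cases.
\begin{description}
\item[(a)] $|\xi_k|\ge\rho$ for all $k$. Then the indices with $\xi_k\ge\rho$ form an initial segment $\{1,\dots,k\}$, possibly with $k=0$. The sum telescopes, and $\nabla_zV_1=B_kz$.
\item[(b)] $|\xi_k|<\rho$ for some $k$. Then $|w|\le(6r+1)\rho$ and $\|z\|_1\le\rho$. So $|\nabla_zV_1|\le c\rho$ for a constant $c$.
\end{description}

\emph{Push.} Let
\[V_2:=\sum_{k=1}^r\left(-\frac{(w-(6k-2)\rho)_+^2}{2(6k-2)}+\frac{(w-6k\rho)_+^2}{6k}-\frac{(w-(6k+2)\rho)_+^2}{2(6k+2)}\right).\]
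The derivative of the $k$th summand with respect to $\rho$ is $(\xi_k+2\rho)_+-2(\xi_k)_++(\xi_k-2\rho)_+$. For $\rho\ge0$ this equals $(2\rho-|\xi_k|)_+$.

\emph{Seed.} Let $V_3:=\frac12(z_0\cdot z-w)_+^2$.

Choose a rational $L>0$ such that the closed ball of radius $c/L$ about $\pi$ lies in $\Cone$, and put $V:=V_1+LV_2+V_3$. For $z\in\Cone$,
\begin{equation}\label{eq:field}
\nabla_zV=\nabla_zV_1+L\sum_k(2\rho-|\xi_k|)_+\,\pi+(z_0\cdot z-w)_+\,z_0 .
\end{equation}

1. In case (a), all three terms of \eqref{eq:field} lie in $\Cone$. In case (b), the coefficient of $\pi$ is at least $L\rho$, so the sum of the first two terms lies in $\Cone$. Hence $\nabla_zV(z,w)\in\Cone$ for all $z\in\Cone$ and \emph{all} $w$. A closed convex cone contains the integrals of functions with values in it. So the Picard iterates starting from $0$ stay in $\Cone$, and so does their limit, the trajectory.

2. For $z\in\Cone$ and $w=-1$, only the last term of \eqref{eq:field} is present. The trajectory of this constant input moves out along the ray through $z_0$, so $z_0\in\Reach(V)$.

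For $z\in\Cone$ and $w=(6k+3)\rho$, every $|\xi_i|$ is at least $3\rho$, and $z_0\cdot z\le\rho\le w$. So $\nabla_zV=B_kz$. Now suppose that a trajectory visits $z$. By the power series of the exponential, $e^{tB_k}z\in\Cone$ for $t\ge0$. If we continue with the input $(6k+3)\,\pi\cdot e^{tB_k}z$, the trajectory therefore continues along $e^{tB_k}z$. Invariance passes to the closure.

3. Every term of $V_1$ and $V_2$ is a multiple of $(w+\ell(z))_+^2$ for some linear form $\ell$. Near $(z,w)$ with $w$ sufficiently negative these all vanish, and $V=\frac12(z_0\cdot z-w)^2$. \qed
\end{proof}

\subsection{A Diophantine Cone}

Let $H\subseteq\N$ be the halting set. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an integer polynomial $p$ such that
\[n\in H\iff p(n,a)=0\text{ for some }a\in\N^s .\]
Let $\nu(a)\in\N^d$ list the monomials in $a$ of degree at most $2\deg p$. There are integer matrices $F_1,\dots,F_s$ with $\nu(a+e_i)=F_i\,\nu(a)$. From $n$ we can compute $\eta_n\in\mathbb Z^d$ with
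\[\eta_n\cdot\nu(a)=1-2p(n,a)^2 .\]
Let $\Lambda\subseteq\R^d_{\ge0}$ be the closed convex cone generated by all the $\nu(a)$. Then $F_i\Lambda\subseteq\Lambda$, and $\eta_n$ is non-positive on $\Lambda$ iff $n\notin H$.

The modes of \cref{lem:switch} must be symmetric, which reflects the reciprocity of resistor networks. So a mode that can apply $F_i$ can also apply $F_i^\top$, and this need not preserve $\Lambda$. We add a coordinate that bounds the resulting error.

\begin{lemma}\label{lem:cone}
There are a potential $V$, a vector $z_0$ and a computable sequence of rational vectors $h_n$, with $\|h_n\|_1=1$ and $h_n\cdot z_0\ne0$, such that property 3 of \cref{lem:switch} holds and
\[n\in H\iff h_n\cdot z>0\text{ for some }z\in\Reach(V).\]
\end{lemma}
\begin{proof}
Distances in this proof are taken in $\|\cdot\|_1$, and $\one$ is the all-ones vector of $\R^d$. Consider the closed convex cone
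\[\mathcal D:=\{(\zeta,\varepsilon)\in\R^d\times\R\mid\dist(\zeta,\Lambda)\le\varepsilon\}.\]
Since $\Lambda\subseteq\R^d_{\ge0}$, the negative coordinates of $\zeta$ have total size at most $\varepsilon$. Hence
\begin{equation}\label{eq:mass}
\|\zeta\|_1\le\one\cdot\zeta+2\varepsilon\qquad\text{on }\mathcal D .
\end{equation}
Let the integer $\sigma$ bound the $\|\cdot\|_1$ operator norms of all $F_i$ and $F_i^\top$. Put $E_0:=\mathrm{id}$ and
\[E_i:=\begin{pmatrix}F_i&\sigma\one\\0&\sigma(d+1)\end{pmatrix}\qquad(1\le i\le s).\]
Both $E_i$ and $E_i^\top$ preserve $\mathcal D$. Indeed, for $(\zeta,\varepsilon)\in\mathcal D$, using $F_i\Lambda\subseteq\Lambda$ and then \eqref{eq:mass},
\begin{align*}
\dist(F_i\zeta+\sigma\varepsilon\one,\Lambda)&\le\sigma\varepsilon+\sigma d\varepsilon,\\
\dist(F_i^\top\zeta,\Lambda)&\le\sigma\|\zeta\|_1\le\sigma\,\one\cdot\zeta+\sigma(d+1)\varepsilon .
\end{align*}
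The point $\pi_0:=(\one,d+3)$ is interior to $\mathcal D$, since $\dist(\one,\Lambda)\le d$. By \eqref{eq:mass}, it satisfies $\pi_0\cdot(\zeta,\varepsilon)\ge\|(\zeta,\varepsilon)\|_1$ on $\mathcal D$.

Apply \cref{lem:switch} with $\Cone:=\mathcal D\times\mathcal D$, $\pi:=(\pi_0,\pi_0)$ and $z_0:=((\nu(0),0),0)$. As modes, take the projections $P_1,P_2$ onto the two factors and the matrices
\[S_i:=\begin{pmatrix}0&E_i^\top\\E_i&0\end{pmatrix}\qquad(0\le i\le s).\]
All of these are symmetric and preserve $\Cone$. Let $V$ be the resulting potential and $\Reach:=\Reach(V)$. Let $h_n$ be the vector $((\eta_n,-\|\eta_n\|_\infty),0)$, rescaled so that $\|h_n\|_1=1$. Then $h_n\cdot z_0$ is a positive multiple of the odd integer $1-2p(n,0)^2$, so it is not zero.

If $n\notin H$, then $\eta_n\le0$ on $\Lambda$, so $\eta_n\cdot\zeta\le\|\eta_n\|_\infty\,\varepsilon$ on $\mathcal D$. Thus $h_n\le0$ on $\Cone$, which contains $\Reach$.

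For the converse, recall that $\Reach$ is closed, and is invariant under positive scaling and under the flow of each mode. It is therefore invariant under $P_j=\lim_{t\to\infty}e^{-t}e^{tP_j}$. If $(\alpha,0)\in\Reach$, then $\Reach$ also contains
\[(0,E_i\alpha)=\lim_{t\to0^+}t^{-1}P_2\,e^{tS_i}(\alpha,0)\quad\text{and}\quad(E_i\alpha,0)=\lim_{t\to0^+}t^{-1}P_1\,e^{tS_0}(0,E_i\alpha).\]
Now $E_i(\nu(a),0)=(\nu(a+e_i),0)$. Starting from $z_0$, we find that $\Reach$ contains $((\nu(a),0),0)$ for every $a\in\N^s$. If $p(n,a)=0$, then $h_n$ is positive at this point. \qed
\end{proof}

\subsection{Undecidability Theorem}

It remains to make the sign of $h_n\cdot z$ visible at the terminals. One more diode is enough.

\begin{theorem}[Undecidability]\label{thm:undecidable}
There are an RCD network $\Net$ and a computable sequence of RCD networks $\Net_n$, with rational values and a bounded number of components, such that
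\[\sem{\Net}=\sem{\Net_n}\iff n\notin H .\]
Consequently, equivalence of RCD networks is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
Take $V$, $z_0$ and $h_n$ from \cref{lem:cone}, and put
\[V_n:=V+\tfrac12(h_n\cdot z)_+^2 .\]
Fix $\lambda$ exceeding by $1$ the bound that \cref{lem:realise} requires for $V$. The same $\lambda$ then works for every $V_n$. Let $\Net$ and $\Net_n$ be the corresponding networks. Only $h_n$ depends on $n$, so the sequence is computable and has bounded size. Note that $\partial_wV_n=\partial_wV$. For an input $w$, write $z$ and $z'$ for its trajectories under $V$ and $V_n$.

Suppose that $n\notin H$. Then $h_n\cdot z\le0$ at all times, so $z$ also solves the equation for $V_n$, and $z'=z$. By \eqref{eq:current}, the two networks carry the same current.

Suppose that $n\in H$. Then there is an input $w$ for which $h_n\cdot z(t)>0$ at some time. Let $t_0$ be the infimum of these times, so that $z'=z$ on $[0,t_0]$. For $t>t_0$ put
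\[\chi(t):=\int_{t_0}^t(h_n\cdot z')_+,\qquad\delta(t):=z'(t)-z(t).\]
We have $\chi(t)>0$. Otherwise $z'$ would solve the equation for $V$ on $[0,t]$ while satisfying $h_n\cdot z'\le0$, which contradicts the choice of $t_0$.

Let $c$ be a Lipschitz constant of $\nabla_zV$. Then
\[|\delta(t)-\chi(t)h_n|\le c\int_{t_0}^t|\delta| .\]
Since $\chi$ is non-decreasing, Gr\"onwall's inequality gives $|\delta(t)|\le\chi(t)|h_n|e^{c(t-t_0)}$, and then
\[|\delta(t)-\chi(t)h_n|\le\chi(t)\,|h_n|\,\big(e^{c(t-t_0)}-1\big).\]
As $z_0\cdot h_n\ne0$, it follows that $z_0\cdot\delta(t_1)\ne0$ for $t_1$ slightly larger than $t_0$.

Now change the input after $t_1$ to a sufficiently negative constant. By \eqref{eq:current} and property 3 of \cref{lem:switch}, for a short time the two currents differ by $e^{-\lambda t}z_0\cdot\delta(t)$, which is not zero. So $\sem\Net\ne\sem{\Net_n}$.

This proves $\Pi^0_1$-hardness, and \cref{prop:core} gives the upper bound. \qed
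\end{proof}

\begin{corollary}
No sound proof system with a recursively enumerable set of theorems derives all true equations between RCD networks. This remains so when all resistances and capacitances equal $1$.
\end{corollary}
\begin{proof}
Such a system would enumerate the complement of $H$. The capacitors of $\Net$ and $\Net_n$ are already units, and a rational resistor is a series-parallel combination of unit resistors. \qed
\end{proof}

\begin{remark}
The theorem does not depend on our choice of signal space. The networks $\Net$ and $\Net_n$ obey ordinary differential equations with Lipschitz right-hand sides, so they involve no impulses or state jumps. When they differ, they differ on a piecewise-analytic input. Any semantics that admits these inputs and gives the usual response from rest therefore has the same undecidable equations.
\end{remark}

\subsection{Conclusion}

Diodes and capacitors do have a common diagrammatic semantics, and its circuit equations have a complete theory. Unlike the theories of linear and of stateless circuits, this theory has to be infinitary. One use of an Archimedean rule per equation is enough.

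Two questions remain. Our reduction uses resistors in an essential way, and we do not know whether equivalence is decidable for networks of diodes and capacitors alone. Also, \cref{cor:circuits} assumes that batteries have an internal resistance. Ideal sources can force impulses, and treating them would require a larger space of signals.

\end{document}
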